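\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\n}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cro}{cr}

\begin{document}
\title[The number of attractors of forced unimodal maps]
{The number of attractors of quasiperiodically forced unimodal maps with
applications to the logistic family}
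\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The number of coexisting attractors of the forced logistic map
$(\theta,x)\mapsto(\theta+\alpha,\,g(\theta)\,x\,(1-x))$ is studied, and the two
usual notions of attractor are shown to give opposite answers. For sets which
attract a neighborhood, Singer's theorem survives: if $\alpha$ is irrational and
$g$ is continuous, any two attractors intersect, so that there is at most one
attracting cycle of continuous curves. This follows from an optimal bound for
unimodal skew-products with negative Schwarzian derivative over a minimal base.
For strange nonchaotic attractors there is no bound at all: if $\alpha$ is
Diophantine, every logistic map whose periodic orbits are all repelling is a
$C^\infty$ limit of forced maps with infinitely many of them, each one carrying a
physical measure. For any irrational $\alpha$, the same holds in the $C^0$ topology.
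\par
The first result is obtained by showing that disjoint attractors keep their order
over each connected component of the base. The second one combines Cantor sets of
positive measure having locally constant return times with a fixed point argument,
which makes infinitely many families of orbits return near the critical point forever.
\end{abstract}
\maketitle

\section{Introduction}
{\em Multistability}, the coexistence of several attractors, makes the long-term
state of a system depend on its initial condition. The classical unimodal models
do not show it. By Singer's theorem \cite{singer}, the logistic map
$q_a(x):=a\,x\,(1-x)$ has at most one attracting periodic orbit, and Blokh and
Lyubich \cite{bl} proved that it has a single attractor in the metric sense.
It is natural to ask what remains of this uniqueness when the growth rate varies
with time. A periodic variation destroys it for elementary reasons. The next case
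is that of the {\em quasiperiodically forced logistic map}
\begin{equation}\label{eq:1log}
 F_g\colon\T\times[0,1]\to\T\times[0,1]\,,\qquad
 (\theta,x)\mapsto\big(\theta+\alpha,\;g(\theta)\,x\,(1-x)\big)\,,
\end{equation}
where $\T:=\R/\Z$, $\alpha$ is irrational and $g\colon\T\to(0,4]$ is continuous.
This is a standard model in the study of forced systems \cite{cs,hh,jrt}.
Its periodic orbits are replaced by periodic graphs over $\T$. An attracting graph
may be a continuous curve, or a merely measurable one: a {\em strange nonchaotic
attractor}, or SNA \cite{gopy}. Our purpose is to determine how many attractors
\eqref{eq:1log} can have.
\par
The known bounds rely on monotonicity or on contraction. If the fiber maps are
increasing, Keller \cite{keller} obtains a unique attracting graph from concavity,
and J\"ager \cite{jager} shows that a negative Schwarzian derivative allows at most
three invariant graphs. Alsed\`a and Misiurewicz \cite{am1,am2} reach some concave
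unimodal maps, under additional assumptions which provide contraction. Outside
these situations, Bjerkl\"ov \cite{bjer} constructs a forcing $g$ with a sharp peak
for which \eqref{eq:1log} has an SNA attracting almost every point. In related
families, uniqueness is known to fail. Ponce \cite{ponce} gives a forced
{\em complex\/} quadratic polynomial with two attracting invariant curves (see also
\cite{dom}); several attractors are observed in the forced Arnold circle map
\cite{owgf}; and Alsed\`a and Costa \cite{ac} find uncountably many attracting sets
when the rotation of the base is replaced by a nonminimal circle map. As far as we
know, neither a general upper bound nor an example with infinitely many attractors
was available for \eqref{eq:1log}.
\par
The answer depends on the meaning of the word attractor. Let us first require a
compact invariant set to attract a whole neighborhood, with no assumption on its
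shape or on the dynamics inside it. We prove that any two such sets intersect, for
every irrational $\alpha$ and every continuous $g$ (Corollary \ref{coro:3log}).
So, the phenomenon found by Ponce does not occur for real maps. More generally,
for unimodal maps with negative Schwarzian derivative driven by a minimal
homeomorphism, the number of disjoint interior attractors is at most the number of
connected components of the base (Theorem \ref{th:3singer}), and this bound is attained.
\par
The situation is the opposite one for SNAs, which attract a set of positive measure.
Let $a$ be any parameter for which all the periodic orbits of $q_a$ are repelling,
such as $a=4$ or the Feigenbaum parameter. For every Diophantine $\alpha$, we find
forcings $g$, arbitrarily close to the constant $a$ in the $C^\infty$ topology, for
which \eqref{eq:1log} has infinitely many SNAs (Theorem \ref{th:4main} and Corollary
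\ref{coro:4dense}). For the remaining irrational frequencies the same is true with
continuous forcings. Thus, an arbitrarily weak quasiperiodic forcing can produce a
counterpart of the infinitely many sinks of Newhouse \cite{newhouse}, although the
fiber maps are real quadratic polynomials and the base is a rigid rotation.
\par
Several ingredients of the proofs have precedents. The presence of a critical point
in every immediate basin is Singer's idea; it was obtained for fibered complex
polynomials by Sester \cite{sester}. By itself, it gives no bound for
\eqref{eq:1log}, since the critical circle may cross many basins. What we add is
that the attractor which captures a critical point is the highest one in the next
fiber, and that this order cannot change along a connected base. As for the SNAs,
sending the critical point to a repelling orbit is the mechanism of \cite{bjer};
chains of homoclinic returns created by summable perturbations appear in the
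wandering domains of \cite{cv,ks}; and Cantor sets of positive measure with
controlled returns are a basic tool of the Denjoy--Rees technique \cite{bcl}.
We need a quantitative version of these sets, which we construct from scratch.
\par
The paper is organized as follows. Section \ref{sec:2} fixes the notions of
attractor and recalls some facts on cross-ratios and rotations. Section \ref{sec:3}
contains the upper bound and an example showing its optimality. Section \ref{sec:4}
deals with SNAs: Subsection \ref{subsec:41} builds the Cantor sets in the base,
Subsection \ref{subsec:42} describes the orbits in the fibers, and Subsection
\ref{subsec:43} puts them together to obtain the forcing.

\section{Some preliminary results}\label{sec:2}
We write $|E|$ for the Lebesgue measure of $E\subseteq\T$, $\n{\cdot}$ for supremum
norms, and $\n{u}_{C^r}:=\max_{0\le j\le r}\|u^{(j)}\|$.

\subsection{Negative Schwarzian derivative and cross-ratios}
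The {\em Schwarzian derivative\/} of a $C^3$ map $h$ is
$Sh:=h'''/h'-(3/2)(h''/h')^2$, defined where $h'\ne0$. For an interval $J=(l,r)$ and
two points $x<y$ of $J$, we put
\[
 \cro_J(x,y)=\cro_J(y,x):=\frac{(r-l)(y-x)}{(x-l)(r-y)}\,.
\]
If $h$ is continuous on $[l,r]$, and $h'\ne0$ and $Sh<0$ on $J$, then
\begin{equation}\label{eq:2cross}
 \cro_{h(J)}(h(x),h(y))\ge\cro_J(x,y)\,;
\end{equation}
see \cite[Section IV.1]{dmvs}. The maps $q_a$ have negative Schwarzian derivative.
We will use Singer's theorem in the next form: if $a\in(1,4]$ and $q_a$ has a periodic
orbit whose multiplier has modulus at most $1$, then the orbit of $1/2$ converges to
it (see \cite{singer} and \cite[Section II.6]{dmvs}).

\subsection{Skew-product maps and their attractors}
Let $\sigma$ be a minimal homeomorphism of a compact metric space $\W$, so that all
its forward and backward semiorbits are dense. We consider continuous maps
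\begin{equation}\label{eq:2skew}
 F\colon\W\times[0,1]\to\W\times[0,1]\,,\qquad(\w,x)\mapsto(\sigma\w,f_\w(x))\,,
\end{equation}
and write $F^n(\w,x)=(\sigma^n\w,f^n_\w(x))$. The product is given the maximum
metric, and $E_\w:=\{x\,|\;(\w,x)\in E\}$. The {\em basin\/} of a compact set $A$ is
the set $B$ of the points $z$ with $\dist(F^n(z),A)\to0$. A nonempty compact set $A$
is an {\em attractor\/} if $F(A)=A$ and its basin is a neighborhood of $A$.
This includes the maximal invariant set of any trapping region.
\par
If $A$ is an attractor, then $B$ is open and $F^{-1}(B)=B$. In addition,
$A_\w\ne\emptyset$ (by minimality) and $f_\w(A_\w)=A_{\sigma\w}$ for all $\w$.
Disjoint attractors have disjoint basins. Finally, if $\delta>0$ is such that $B$
contains the $2\delta$-neighborhood of $A$, then every $(\w,x)\in B$ satisfies
\begin{equation}\label{eq:2deep}
 \dist\big(f^n_\w(x),\,[0,1]\setminus B_{\sigma^n\w}\big)\ge\delta
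 \qquad\text{for all large enough $n$}\,.
\end{equation}

\subsection{Periodic graphs and Lyapunov exponents}
Let now $F=F_g$ be given by \eqref{eq:1log}. A {\em $p$-periodic graph\/} is a
measurable map $\gamma\colon\T\to[0,1]$ with
$f^p_\theta(\gamma(\theta))=\gamma(\theta+p\alpha)$ a.e. If $\nu_\gamma$ is the lift
of the Lebesgue measure to the graph, then
$\mu_\gamma:=(1/p)\sum_{j=0}^{p-1}F^j_*\nu_\gamma$ is an ergodic measure for $F$.
Two graphs are {\em different\/} if their measures are different. The
{\em Lyapunov exponent\/} of $\gamma$ is
\[
 \lambda(\gamma):=\frac1p\int_\T\log\big|(f^p_\theta)'(\gamma(\theta))\big|\,d\theta\,.
\]
Assume that $\lambda(\gamma)<0$. If $\gamma$ is continuous, the union of the iterates
of its graph is an {\em attracting cycle of curves}. If $\gamma$ does not agree a.e.\
with any continuous map, it is an {\em SNA}. In this last case, it does not agree a.e.\
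with a continuous map on any open arc, since finitely many iterates of the arc cover $\T$.
\par
An invariant measure is {\em physical\/} if it is the limit of the time averages
of a set of points of positive Lebesgue measure. We include the short proof of the
next well-known fact.
\begin{prop}\label{prop:2phys}
If $\lambda(\gamma)<0$, then $\mu_\gamma$ is physical. An attracting cycle of curves
is an attractor and a minimal set.
\end{prop}
\begin{proof}
Let $w(\theta):=|(f^p_\theta)'(\gamma(\theta))|$, and let $K>0$ bound the second
derivatives of the maps $f^p_\theta$. We take $\ep>0$ with
$\int_\T\log(w+K\ep)\,d\theta<0$. By Birkhoff's theorem,
$\Pi_n(\theta):=\prod_{j<n}(w(\theta+jp\alpha)+K\ep)$ tends to $0$ for a.e.\ $\theta$.
If $|x-\gamma(\theta)|\le\ep/\sup_{n\ge0}\Pi_n(\theta)$, then the mean value theorem
and induction give
\[
 |f^{np}_\theta(x)-\gamma(\theta+np\alpha)|\le\Pi_n(\theta)\,|x-\gamma(\theta)|\le\ep
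 \qquad\text{for all $n\ge0$}\,.
\]
These points $(\theta,x)$ form a set of positive measure, and for a.e.\ $\theta$
their time averages converge to $\mu_\gamma$. If $\gamma$ is continuous, then
$\Pi_n\to0$ uniformly by unique ergodicity. So, a neighborhood of the graph, and
hence of the cycle, is attracted. The cycle is minimal because $F^p$ acts on the
graph as an irrational rotation.
\end{proof}

\subsection{Towers of an irrational rotation}
Let $\beta$ be irrational, and let $J\subset\T$ be a half-open arc. We denote by $m(J)$
and $M(J)$ the minimum and the maximum of the first return time to $J$ under
$\theta\mapsto\theta+\beta$. The arc $J$ splits into at most three half-open arcs
$\Delta$ on which this time takes a constant value $h$ (see \cite{slater}). The arcs
$\Delta+j\beta$, $0\le j<h$, are the {\em floors\/} of a {\em tower\/} of
{\em height\/} $h$, and $j$ is the {\em position\/} of the floor. The floors of these
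towers form a partition of $\T$. In particular, $M(J)\,|J|\ge1$. Note also that
$m(J)\to\infty$ as $|J|\to0$.
\par
The number $\beta$ is {\em Diophantine\/} if there are $c>0$ and $\tau\ge1$ with
$\dist(n\beta,\Z)\ge c\,n^{-\tau}$ for all $n\ge1$. Then its nonzero integer multiples
are also Diophantine.
\begin{lema}\label{lema:2dio}
If $\beta$ is Diophantine and $\ell:=|J|$ is small enough, then
$m(J)\ge\ell^{-1/(2\tau)}$ and $M(J)\le\ell^{-2\tau}$.
\end{lema}
\begin{proof}
The first bound follows from $c\,m(J)^{-\tau}\le\ell$. Dirichlet's theorem gives
coprime integers $i$ and $n$ with $1\le n<\ell^{-2\tau}$ and
$|n\beta-i|\le\ell^{2\tau}<1/n$. Then $n\ge c^{1/\tau}\ell^{-2}\ge4/\ell$. For any
$\theta$ and $1\le j\le n$, the point $\theta+j\beta$ is within $1/n$ of
$\theta+ji/n$. Hence one of these points belongs to $J$, and $M(J)\le n$.
\end{proof}

\section{The case of attractors with open basin}\label{sec:3}
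In this section, $F$ is a map of the form \eqref{eq:2skew} which satisfies, for all
$\w\in\W$, the first three of the next conditions, and sometimes also the fourth one:
\begin{list}{}{\leftmargin 22pt}
\item[{\bf u1}] $f_\w$ is $C^3$, and $f_\w(0)=f_\w(1)=0$;
\item[{\bf u2}] there is $c_\w\in(0,1)$ with $f_\w'>0$ on $(0,c_\w)$ and $f'_\w<0$
on $(c_\w,1)$;
\item[{\bf u3}] $Sf_\w<0$ on $(0,1)\setminus\{c_\w\}$;
\item[{\bf u4}] $f_\w$ is concave.
\end{list}
Given an attractor $A$ with basin $B$, let $\mJ_A(\w)$ be the set of the connected
components of $B_\w$ which intersect $A_\w$. They are intervals, open in $[0,1]$, and
there are finitely many of them since $A_\w$ is compact.
\par
The map $\w\mapsto\max A_\w$ is, in general, only semicontinuous. The first result
shows that it can nevertheless be used to order attractors.
\begin{prop}\label{prop:3order}
Let $A$ and $A'$ be disjoint attractors. Then, $\max A_\w-\max A'_\w$ has constant
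sign on each connected component of $\W$.
\end{prop}
\begin{proof}
Let $N(\w)$ be the cardinality of $\mJ_A(\w)$. The map $f_\w$ sends each element of
$\mJ_A(\w)$ into an element of $\mJ_A(\sigma\w)$, and all of these are reached because
$f_\w(A_\w)=A_{\sigma\w}$. Hence, $N(\sigma\w)\le N(\w)$.
\par
Let us fix $\w$ and choose compact intervals $K_1<\dots<K_{N(\w)}$, one in each
element of $\mJ_A(\w)$, whose interiors relative to $[0,1]$ cover $A_\w$. Since $A$ is
compact and $B$ is open,
\begin{equation}\label{eq:3tube}
 A_{\bar\w}\subseteq K_1\cup\dots\cup K_{N(\w)}\subseteq B_{\bar\w}
\end{equation}
for all $\bar\w$ close to $\w$, and so $N(\bar\w)\le N(\w)$. Therefore, the set on
which $N$ attains its minimum is nonempty, open and forward invariant. Every backward
semiorbit enters this set, which is hence the whole of $\W$: $N$ is constant.
\par
It follows that every interval $K_j$ in \eqref{eq:3tube} intersects $A_{\bar\w}$, as
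otherwise $N(\bar\w)<N(\w)$. So, $\max A_{\bar\w}$ belongs to $K:=K_{N(\w)}\subseteq B_\w$
for all $\bar\w$ close to $\w$. In the same way, $\max A'_{\bar\w}$ belongs to a compact
interval $K'$ contained in the fiber over $\w$ of the basin of $A'$. The basins are
disjoint, and hence so are $K$ and $K'$. This shows that the sign of
$\max A_{\bar\w}-\max A'_{\bar\w}$ is nonzero and locally constant.
\end{proof}
The next result is the nonautonomous form of Singer's argument.
\begin{prop}\label{prop:3crit}
Let $F$ satisfy {\bf u1}--{\bf u3}, and let $A$ be an attractor. Assume that either
$A\subset\W\times(0,1)$ or {\bf u4} holds. Then, there are $\w\in\W$ and
$J\in\mJ_A(\w)$ with $c_\w\in J$.
\end{prop}
\begin{proof}
We assume for contradiction that $c_\w\notin J$ for all $\w\in\W$ and all
$J\in\mJ_A(\w)$, and take $\delta$ as in \eqref{eq:2deep}.
\par
Suppose first that $A\subset\W\times(0,1)$. Then $B$ does not intersect
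$\W\times\{0,1\}$, and so each $J\in\mJ_A(\w)$ is an open interval whose endpoints are
not in $B_\w$. Since $f_\w$ is strictly monotone on $J$ and $F^{-1}(B)=B$, the image
$f_\w(J)$ is an element of $\mJ_A(\sigma\w)$. We fix $\w$ and $J$, and iterate:
$J_n:=f^n_\w(J)\in\mJ_A(\sigma^n\w)$. For any $x<y$ in $J$ and large enough $n$,
\eqref{eq:2cross} and \eqref{eq:2deep} yield
\[
 \cro_J(x,y)\le\cro_{J_n}(f^n_\w(x),f^n_\w(y))\le\delta^{-2}\,.
\]
This is impossible, since $\cro_J$ is unbounded.
\par
Suppose now that $A$ intersects $\W\times\{0,1\}$ and that {\bf u4} holds. By {\bf u1}
and minimality, $A$ contains $\W\times\{0\}$. The element of $\mJ_A(\w)$ containing $0$
is $[0,r_\w)$, with $0<r_\w\le c_\w$ and $r_\w\notin B_\w$. As before,
$f_\w(r_\w)=r_{\sigma\w}$. Concavity gives $f_\w(x)/r_{\sigma\w}\ge x/r_\w$ for
$x\in[0,r_\w)$. By induction,
$0<r_{\sigma^n\w}-f^n_\w(x)\le1-x/r_\w$ for all $n\ge0$. This contradicts
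\eqref{eq:2deep} if $x$ is close to $r_\w$.
\end{proof}
\begin{teor}\label{th:3singer}
Let $F$ satisfy {\bf u1}--{\bf u3}, and assume that $\W$ has a finite number $m$ of
connected components. Then, $F$ has at most $m$ pairwise disjoint attractors contained
in $\W\times(0,1)$. If {\bf u4} also holds, then $F$ has at most $m$ pairwise disjoint
attractors in $\W\times[0,1]$.
\end{teor}
\begin{proof}
Let us consider a family of pairwise disjoint attractors as in the statement. For each
member $A$, Proposition \ref{prop:3crit} provides $\w=\w_A$ and $J\in\mJ_A(\w)$ with
$c_\w\in J$. The interval $f_\w(J)$ lies in $B_{\sigma\w}$, and it contains both
$\max f_\w$ and a point $y\in A_{\sigma\w}$. If $A'$ is any other member, then
$A'_{\sigma\w}$ is contained in $[0,\max f_\w]$ and does not intersect
$B_{\sigma\w}\supseteq[y,\max f_\w]$. Hence,
\[
 \max A'_{\sigma\w_A}<y\le\max A_{\sigma\w_A}\,.
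\]
By symmetry, the opposite inequality between the maxima holds at $\sigma\w_{A'}$.
According to Proposition \ref{prop:3order}, $\sigma\w_A$ and $\sigma\w_{A'}$ belong to
different components of $\W$. So, the family has at most $m$ members.
\end{proof}
\begin{coro}\label{coro:3log}
Let $\alpha$ be irrational and let $g\colon\T\to(0,4]$ be continuous. Then, any two
attractors of $F_g$ intersect. In particular, $F_g$ has at most one attracting cycle of
curves, and this cycle is contained in every attractor.
\end{coro}
\begin{proof}
Conditions {\bf u1}--{\bf u4} hold, and $m=1$. An attracting cycle of curves is a
minimal attractor (see Proposition \ref{prop:2phys}), and a minimal set is contained in
any compact invariant set which it intersects.
\end{proof}

\subsection{Example on the optimality of Theorem \ref{th:3singer}}
Given $m\ge1$, we take $a\in(1,4)$ such that $q_a$ has an attracting periodic orbit
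$\{x_j\,|\;j\in\Z/m\Z\}$ of minimal period $m$, with $q_a(x_j)=x_{j+1}$. Let
$\W:=\Z/m\Z$, $\sigma j:=j+1$ and $f_j:=q_a$. Then, the sets
$\{(j,x_{j+k})\,|\;j\in\W\}$, for $k\in\Z/m\Z$, are $m$ pairwise disjoint attractors,
and they persist under small periodic variations of $a$. Thus, the difference between
periodic and quasiperiodic forcing is due to the connectedness of the base.

\section{The case of strange nonchaotic attractors}\label{sec:4}
Let $\mM$ be the set of the parameters $a\in(1,4)$ for which some iterate of $1/2$ under
$q_a$ is a repelling periodic point. We will perturb these maps. Each SNA will be made of
orbits which pass very close to $1/2$, stay for a while near the repelling orbit, and
come back to $1/2$. The passages will occur over a set $G\subset\T$, and the value of the
forcing at $\theta\in G$ will determine the duration of the next excursion. A jump in this
duration requires a change of the forcing which is exponentially small in the shorter
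duration. So, the regularity of the forcing depends on the size of the gaps of $G$ across
which the return time jumps.

\subsection{Cantor sets with locally constant return time}\label{subsec:41}
The next result provides sets for which these gaps are large enough.
\begin{prop}\label{prop:4cantor}
Let $\beta$ be irrational, let $I\subset\T$ be an open arc, and let $N\ge1$. Then, there
are a compact set $G\subset I$ with $|G|>0$, a countable family $\mP$ of closed arcs, and,
for each $P\in\mP$, an integer $L_P\ge N$ and a number $e_P>0$, such that:
\begin{itemize}
\item[\rm(i)] the open $e_P$-neighborhoods $V_P$ of the arcs $P$ are pairwise disjoint and
contained in $I$;
\item[\rm(ii)] $\mP$ covers $G$ up to a null set, and the first return time to $G$ under
$\theta\mapsto\theta+\beta$ is equal to $L_P$ on $G\cap P$;
\item[\rm(iii)] for each $L$, only finitely many arcs satisfy $L_P\le L$;
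\item[\rm(iv)] if $\beta$ is Diophantine, then $e_P\ge L_P^{-s}$, where $s>0$ depends only
on $\beta$.
\end{itemize}
\end{prop}
\begin{proof}
We take half-open arcs $I\supset J_0\supset J_1\supset\cdots$ with lengths $\ell_k$, where
$\ell_0<1/36$ will be chosen small and
\[
 M_k:=M(J_k)\,,\qquad\ell_{k+1}:=M_k^{-4}\le\ell_k^4\,.
\]
We put $e_k:=\ell_k/(24M_k)$, $N_0:=m(J_0)$, and $N_k:=\ell_k^{-1/2}$ for $k\ge1$.
The floors of the towers over $J_k$ are called {\em $k$-floors}. There are at most $3M_k$
of them. The {\em core\/} of a $k$-floor is the closed (possibly empty) arc of its points at
distance at least $e_k$ from its complement.
\par
Some floors will be {\em marked}. The marked $0$-floors are those in position $0$. Let
$\Phi$ be a $(k+1)$-floor, in position $t$ in a tower of height $H$. We mark $\Phi$ if it
is contained in the core of a marked $k$-floor $\Phi'$, in position $j$ in a tower of
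height $h$, and
\begin{equation}\label{eq:4mark}
 t-j+h\le H-N_{k+1}\,.
\end{equation}
In this case $t\ge j$: otherwise, $\Phi-t\beta\subseteq J_{k+1}\subseteq J_k$ would lie in a
$k$-floor with positive position. From here and \eqref{eq:4mark} we get the next property,
for $\Phi$ marked and $-j\le n<h-j$:
\begin{equation}\label{eq:4copy}
 \begin{array}{l}
 \text{$\Phi+n\beta$ is a floor of the tower of $\Phi$, and it is marked}\\
 \text{if and only if $\Phi'+n\beta$ is marked.}
 \end{array}
\end{equation}
Let $G^k$ be the union of the cores of the marked $k$-floors. These compact sets decrease,
and we define $G:=\bigcap_kG^k\subset I$.
\par
Let us check that $|G|>0$. First, $|G^0|\ge\ell_0-6e_0\ge3\ell_0/4$. If
$\theta\in G^k\setminus G^{k+1}$, then one of three things happens: $\theta$ is not in the
core of its $(k+1)$-floor; or it is within $\ell_{k+1}$ of an endpoint of the core of its
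$k$-floor; or its $(k+1)$-floor has position $t>H-N_{k+1}-M_k$. Hence,
\[
\begin{split}
 |G^k\setminus G^{k+1}|&\le6M_{k+1}e_{k+1}+6M_k\ell_{k+1}+(N_{k+1}+M_k)\,\ell_{k+1}\\
 &\le8M_k\ell_{k+1}+\ell_{k+1}^{1/2}\le9M_k^{-2}\le9\ell_k^2\,.
\end{split}
\]
The sum of these bounds is at most $18\ell_0^2<\ell_0/2$, and so $|G|\ge\ell_0/4$.
\par
A marked floor is called {\em last\/} if there is no marked floor above it in its tower.
All the marked $0$-floors are last. By \eqref{eq:4copy}, a last $(k+1)$-floor is contained
in a last $k$-floor. Let $\mP$ be the family of the nonempty cores $P$ of those marked
$k$-floors $\Phi$, with $k\ge1$, which are not last but are contained in a last
$(k-1)$-floor. For such a $P$, we put $e_P:=e_k$, and let $L_P$ be the least positive
integer for which $\Phi+L_P\beta$ is a marked floor of the same tower.
\par
The set $V_P$ is the interior of $\Phi$. Different floors of the same stage are disjoint.
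An arc of $\mP$ of stage greater than $k$ has its floor inside a last $k$-floor, which is
disjoint from the $k$-floors that are not last. This proves (i).
\par
A point $\theta\in G$ belongs to the core of a marked $k$-floor $\Phi_k$ for every $k$, and
$\Phi_{k+1}\subset\Phi_k$. The last $k$-floors have total measure at most $\ell_k$. So, for
a.e.\ $\theta\in G$ there is a least $k\ge1$ such that $\Phi_k$ is not last, and then the
core of $\Phi_k$ is in $\mP$. Now let $\theta\in G\cap P$, with $P\in\mP$ of stage $k$. Then
$\theta+n\beta\notin G^k$ for $0<n<L_P$. By \eqref{eq:4copy} and induction,
$\Phi_i+L_P\beta$ is a marked floor of the tower of $\Phi_i$ for all $i\ge k$, and its core
contains $\theta+L_P\beta$. Therefore $\theta+L_P\beta\in G$, and (ii) is proved.
\par
Let $P\in\mP$ be of stage $k$, and let the last $(k-1)$-floor containing it have position
$j$ in a tower of height $h$. By \eqref{eq:4copy}, $L_P\ge h-j$. In addition,
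$h-j\ge N_{k-1}$: this is clear for $k=1$, and it follows from \eqref{eq:4mark} for $k\ge2$.
Thus $L_P\ge N_{k-1}$, which proves (iii) and shows that $L_P\ge N$ if $\ell_0$ is small.
\par
Finally, let $\beta$ be Diophantine and $\ell_0$ small. Lemma \ref{lema:2dio} gives
$L_P\ge\ell_{k-1}^{-1/(2\tau)}$, $e_k\ge\ell_k^{4\tau}$ and $\ell_k\ge\ell_{k-1}^{8\tau}$.
Hence, (iv) holds with $s:=64\tau^3$.
\end{proof}

\subsection{Orbits which return to the critical point}\label{subsec:42}
Throughout this subsection, $a\in\mM$ is fixed and $q:=q_a$. The point $1/2$ is not periodic
and, by Singer's theorem, all the periodic orbits of $q$ are repelling. We fix $p\ge2$ such
that $Q:=q^p$ and $z:=Q(1/2)$ satisfy $Q(z)=z$ and $Q'(z)\ge4$: any large enough multiple of
twice the eventual period of $1/2$ will do.
\begin{lema}\label{lema:4homoclinic}
Every neighborhood of $z$ contains a point $y$ with $Q^m(y)=1/2$ for some $m\ge1$.
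\end{lema}
\begin{proof}
The map $Q$ has a strict local extremum at $1/2$. So, it sends the small neighborhoods of
$1/2$ onto one-sided neighborhoods of $z$, all of them on the same side. Let $U$ be a small
one-sided neighborhood of $z$ on that side. Then $U\subset Q(U)$, and
$W:=\bigcup_{n\ge0}Q^n(U)$ is an interval with $Q(W)=W$ which does not change if $U$ is
reduced. It suffices to prove that $1/2\in W$.
\par
Let $W_j:=q^j(W)$, so that $Q(W_j)=W_j$. If $1/2$ were interior to no $W_j$, then $Q$ would
be an increasing homeomorphism of $W$, with $z$ as one endpoint and the other endpoint also
fixed. The fixed point of $Q$ in $\overline W\setminus\{z\}$ closest to $z$ would have
multiplier in $[0,1]$, which is impossible. Hence, $1/2$ is interior to some $W_j$. Then
$W_j=Q(W_j)$ contains a reduced copy of $U$, and so $W\subseteq W_j$. Applying $q^j$
repeatedly, we get $W\subseteq W_j\subseteq W_{2j}\subseteq\dots\subseteq W_{pj}=W$.
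Therefore, $1/2\in W_j=W$.
\end{proof}
In the next statement, $v=(v_1,v_2,\dots)$ varies in the space $\ell^\infty$ of bounded
complex sequences, and $w\in\C$.
\begin{lema}\label{lema:4branches}
There are $\rho\in(0,\min(a-1,4-a))$, $d\in(0,1/2)$, $C>0$, $L_0\ge1$, and holomorphic
functions $H_L(v,w)$ (for $L\ge L_0$) and $H_\infty(v)$, defined for $\n v<\rho$ and
$|w|<\rho$ and real for real arguments, such that:
\begin{itemize}
\item[\rm(i)] if $x_1:=H_L(v,w)$ and $x_{j+1}:=q_{a+v_j}(x_j)$, then $x_{pL}=1/2+w$, and
$|x_j-1/2|\ge d$ for $1\le j<pL$;
\item[\rm(ii)] $|H_L|\le C$ and $|H_L(v,w)-H_\infty(v)|\le C\,2^{-L}$;
\item[\rm(iii)] $H_\infty(0)=a/4$, and $|H_\infty(v)-a/4|\le C\,2^{-n}$ if
$v_1=\dots=v_{pn-1}=0$.
\end{itemize}
\end{lema}
\begin{proof}
The orbit of $q(1/2)=a/4$ is finite and does not contain $1/2$. Hence, $q^{p-1}$ has a local
inverse sending $z$ to $a/4$, and $Q$ has a local inverse fixing $z$. We replace each factor
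$q$ of these iterates by a map $q_{a+v_j}$, with its own parameter $|v_j|<\rho$. By the
implicit function theorem, the two inverses extend to maps $\varphi_1$ and $\varphi_2$ which
are holomorphic in the point and the parameters. We can choose a small disc $D$ centered at
$z$, and then $\rho$ and $d$, in such a way that, uniformly in the parameters:
$\varphi_1$ is bounded and Lipschitz on $D$; $\varphi_2(D)\subseteq D$ and
$|\varphi_2'|\le1/2$ on $D$; and all the points of the corresponding orbit segments are at
distance at least $d$ from $1/2$.
\par
Let $y\in D$ and $m$ be given by Lemma \ref{lema:4homoclinic}. Since $1/2$ is not periodic,
$q^j(y)\ne1/2$ for $0\le j<pm$. So, $Q^m$ has a local inverse sending $1/2$ to $y$, which
extends to a map $\varphi_3$ depending on $pm$ parameters. After reducing $\rho$ and $d$, the
map $\varphi_3$ sends the disc $|x-1/2|<\rho$ into $D$, and the points of its orbit segments,
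except the final one, are at distance at least $d$ from $1/2$. For $L\ge L_0:=m+1$, we define
\[
 H_L(v,w):=\varphi_1\circ\underbrace{\varphi_2\circ\dots\circ\varphi_2}_{L-1-m}
 \circ\,\varphi_3\,(1/2+w)\,,
\]
where the factors use the parameters $v_1,\dots,v_{pL-1}$ in consecutive blocks, from left to
right. Then (i) holds.
\par
If $L'\ge L$, then $H_L(v,w)$ and $H_{L'}(v,w')$ are the images of two points of $D$ under the
same composition of $\varphi_1$ and $L-1-m$ maps $\varphi_2$. So, they differ by at most
$C\,2^{-L}$. Therefore, $H_L$ converges uniformly to a holomorphic function $H_\infty$
independent of $w$, and (ii) holds. If $v_1=\dots=v_{pn-1}=0$, then $\varphi_1$ and the first
$n-1$ maps $\varphi_2$ are unperturbed, and their composition sends $z$ to $a/4$. The same
estimate proves (iii).
\end{proof}

\subsection{Construction of the forcing}\label{subsec:43}
We can now prove the main result of this section.
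\begin{teor}\label{th:4main}
Let $\alpha$ be irrational and $a\in\mM$. Then, there are $p\ge1$ and $\lambda_1<\lambda_2<0$
with the following property. Every $C^0$-neighborhood of the constant $a$ contains a map
$g\colon\T\to(0,4)$ such that $F_g$ has infinitely many different SNAs. All of them are
$p$-periodic, have Lyapunov exponents in $[\lambda_1,\lambda_2]$, and carry physical measures.
\par
If $\alpha$ is Diophantine, then $g$ can be taken of class $C^\infty$ and in any given
$C^\infty$-neighborhood of $a$.
\end{teor}
\begin{proof}
We keep the notation of Subsection \ref{subsec:42}, and put $\beta:=p\alpha$ and
$\kappa:=4^{-p}/2$. We look for $g=a+u$. For a real function $u$ on $\T$, let
$\bu(\theta):=(u(\theta+j\alpha))_{j\ge1}\in\ell^\infty$. If $u$ is $C^r$, then so is $\bu$,
and $\|\bu^{(r)}(\theta)\|\le\|u^{(r)}\|$.
\smallskip\par
{\em Step 1: the data.} We define
\[
 \Lambda(v):=4H_\infty(v)-a\,,\qquad
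 \Psi_L(v,w):=\frac{4H_L(v,w)}{1-4\kappa^{2L}}-4H_\infty(v)\,.
\]
Let $E_n$ be the subspace of $\ell^\infty$ given by $v_1=\dots=v_{pn-1}=0$. By Lemma
\ref{lema:4branches}, and after increasing $C$, we have $\Lambda(0)=0$, $|\Psi_L|\le C\,2^{-L}$,
and $|\Lambda|\le C\,2^{-n}$ on the part of its domain contained in $E_n$. On the closed balls
of radius $\rho/2$, Cauchy's estimates bound the multilinear norms of the derivatives:
\begin{equation}\label{eq:4cauchy}
 \n{D^r\Psi_L}\le C\,(2r/\rho)^r\,2^{-L}\,,\qquad
 \n{D^r(\Lambda|_{E_n})}\le C\,(2r/\rho)^r\,2^{-n}\,.
\end{equation}
We fix $n$ such that the second bound is at most $1/4$ for $r=1$. We also fix an open arc $I$
which is disjoint from $I+j\alpha$ for $1\le j<pn$, and a $C^\infty$ map $\chi\colon\T\to[0,1]$
supported in $I$ and equal to $1$ on an open arc $I'$. Note that $|I|\le1/2$, and that
$\bu(\theta)\in E_n$ if $\theta\in I$ and $u$ vanishes outside $I$.
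\par
Let $N\ge L_0$ be a large integer, and let $I_1,I_2,\dots$ be pairwise disjoint open arcs in
$I'$. We apply Proposition \ref{prop:4cantor} to $\beta$, $I_i$ and $N+i$, and get sets
$G_i\subset I_i$ and families $\mP_i$. The union $\mP$ of these families satisfies (i), (iii)
and (iv) of that proposition, with $L_P\ge N$. For each $P\in\mP$, we take a $C^\infty$ map
$\chi_P\colon\T\to[0,1]$, supported in $V_P$ and equal to $1$ on $P$, with
$\n{\chi_P}_{C^r}\le K_r\,e_P^{-r}$, where $K_r$ depends only on $r$. Finally, we put
\[
 \eta:=\sum_{P\in\mP}\kappa^{L_P}\chi_P\,.
\]
The terms have disjoint supports and their norms tend to $0$, so that $\eta$ is continuous and
$0\le\eta\le\kappa^N$. We take $N$ so large that $\kappa^N\le\min(\rho,d)/2$,
$C\,2^{-N}\le\rho/8$, and the first bound in \eqref{eq:4cauchy} is at most $1/4$ for $r=1$ and
$L\ge N$.
\smallskip\par
{\em Step 2: the fixed point.} Let $X$ be the complete metric space of the continuous maps
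$u\colon\T\to[-\rho/2,\rho/2]$ which vanish outside $I$. For $u\in X$, we define
\[
 (Tu)(\theta):=\chi(\theta)\,\Lambda(\bu(\theta))
 +\sum_{P\in\mP}\chi_P(\theta)\,\Psi_{L_P}\big(\bu(\theta),\,\eta(\theta+L_P\beta)\big)\,.
\]
The series converges uniformly, for the same reason as before, and
\begin{equation}\label{eq:4contr}
 \n{Tu}\le\tfrac14\n u+C\,2^{-N}\,,\qquad\n{Tu-T\tilde u}\le\tfrac12\n{u-\tilde u}\,.
\end{equation}
So, $T$ is a contraction of $X$. Its fixed point $u_*$ satisfies
$\n{u_*}\le R_0:=2C\,2^{-N}$. The map $g:=a+u_*$ takes values in $(1,4)$, and it tends
uniformly to $a$ as $N\to\infty$.
\smallskip\par
{\em Step 3: smoothness.} Assume that $\alpha$, and hence $\beta$, is Diophantine. Then
$\n{\chi_P}_{C^r}\le K_rL_P^{sr}$, with $s$ independent of $N$. Let
$\ep_r:=\sup_{L\ge N}L^{sr}2^{-L}$, which tends to $0$ as $N\to\infty$ for each fixed $r$.
The $C^r$ norms of the terms of the series defining $\eta$ tend to $0$, and their supports are
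disjoint. Hence, $\eta$ is $C^\infty$ and $\n\eta_{C^r}\le K_r\ep_r$. By \eqref{eq:4cauchy},
the same argument shows that $Tu$ is $C^\infty$ whenever $u\in X$ is.
\par
Let us expand $(Tu)^{(r)}$, for $r\ge1$, by means of the Leibniz and chain rules, and write
$b:=\n u_{C^{r-1}}$. At a given point, at most one term of the series contributes. The derivative
$u^{(r)}$ only appears in $\chi\,D\Lambda\cdot\bu^{(r)}$ and
$\chi_P\,D_v\Psi_{L_P}\cdot\bu^{(r)}$, each of which is bounded by $\|u^{(r)}\|/4$. Every other
term coming from $\chi\Lambda$ contains either the factor $\Lambda(\bu)$, which is bounded by
$b/4$, or between $1$ and $r$ factors $\bu^{(j)}$ with $1\le j<r$. Every other term coming from
the series is bounded by a constant times $L_P^{sr}2^{-L_P}(1+b+\n\eta_{C^r})^r$. Therefore,
there is $C_r$, independent of $u$ and $N$, such that
\begin{equation}\label{eq:4tame}
 \|(Tu)^{(r)}\|\le\tfrac12\|u^{(r)}\|+C_r\,(b+\ep_r)\,(1+b+K_r\ep_r)^r\,.
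\end{equation}
We define recursively $b_r:=\max_{j<r}R_j$ and
$R_r:=2C_r(b_r+\ep_r)(1+b_r+K_r\ep_r)^r$. By \eqref{eq:4contr} and \eqref{eq:4tame}, the set
\[
 Y:=\{u\in X\cap C^\infty(\T)\,|\;\|u^{(r)}\|\le R_r\text{ for all }r\ge0\}
\]
satisfies $T(Y)\subseteq Y$. It contains $0$, and it is closed in $X$ by the Arzel\`a--Ascoli
theorem. Hence, $u_*\in Y$. By induction on $r$, each $R_r$ tends to $0$ as $N\to\infty$, and so
$g\to a$ in the $C^\infty$ topology.
\smallskip\par
{\em Step 4: the graphs.} We return to an arbitrary irrational $\alpha$, and let $f_\theta$ be the
fiber maps of $F_g$. Let $P\in\mP$, $\theta\in P$ and $L:=L_P$. Then
$\chi(\theta)=\chi_P(\theta)=1$ and $\eta(\theta)=\kappa^L$, so that the equality $u_*=Tu_*$ at
$\theta$ reads
\[
 f_\theta\big(\tfrac12+\eta(\theta)\big)=g(\theta)\big(\tfrac14-\kappa^{2L}\big)
 =H_L\big(\bu_*(\theta),\,\eta(\theta+L\beta)\big)\,.
\]
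Hence, Lemma \ref{lema:4branches}(i) yields
\begin{equation}\label{eq:4return}
\begin{split}
 &f^{pL}_\theta\big(\tfrac12+\eta(\theta)\big)=\tfrac12+\eta(\theta+L\beta)\,,\\
 &\big|f^j_\theta\big(\tfrac12+\eta(\theta)\big)-\tfrac12\big|\ge d
 \qquad\text{for $1\le j<pL$}\,.
\end{split}
\end{equation}
Let us fix $i\ge1$, and let $L(\theta)$ be the first return time to $G_i$ under the rotation by
$\beta$. Since $|G_i|>0$, almost every point of $\T$ can be written in a unique way as
$\theta+t\beta$ with $\theta\in G_i$ and $0\le t<L(\theta)$. We define
\[
 \gamma_i(\theta+t\beta):=f^{pt}_\theta\big(\tfrac12+\eta(\theta)\big)\,.
\]
By Proposition \ref{prop:4cantor}(ii), a.e.\ $\theta\in G_i$ belongs to an arc $P$ with
$L_P=L(\theta)$. So, the first line of \eqref{eq:4return} shows that $\gamma_i$ is a
$p$-periodic graph.
\par
To estimate its exponent, we use $|f'_\theta(x)|=2g(\theta)\,|x-1/2|$. Along the orbit segment
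\eqref{eq:4return}, the first derivative has modulus between $2\kappa^L$ and $8\kappa^L$, and the
other $pL-1$ have moduli between $2d$ and $4$. Thus,
\[
 \big(\kappa\,(2d)^p\big)^L\le\big|(f^{pL}_\theta)'\big(\tfrac12+\eta(\theta)\big)\big|
 \le8\,\kappa^L\,4^{pL-1}=2^{1-L}\,.
\]
The integral over $G_i$ of the logarithm of the middle term, with $L=L(\theta)$, is
$p\,\lambda(\gamma_i)$. Since $\int_{G_i}L(\theta)\,d\theta=1$ and $|G_i|\le1/2$, we get
\[
 \lambda_1:=\frac1p\log\big(\kappa\,(2d)^p\big)\le\lambda(\gamma_i)
 \le-\frac{\log2}{2p}=:\lambda_2\,.
\]
In particular, $\mu_{\gamma_i}$ is physical: see Proposition \ref{prop:2phys}.
\par
Next, $|\gamma_i-1/2|\le d/2$ on $G_i$, while $|\gamma_i-1/2|\ge d$ a.e.\ outside $G_i$ by
\eqref{eq:4return}. Both sets have positive measure. If $\gamma_i$ agreed a.e.\ with a continuous
map, then $|\gamma_i-1/2|$ would take values in $(d/2,d)$ on a set of positive measure, because
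$\T$ is connected. Hence, $\gamma_i$ is an SNA.
\par
Finally, let $Z_i:=G_i\times[1/2-d/2,\,1/2+d/2]$. Then $\mu_{\gamma_i}(Z_i)\ge|G_i|/p>0$. By the
second line of \eqref{eq:4return}, $\mu_{\gamma_k}$-almost every point $(\theta,x)$ with
$|x-1/2|<d$ satisfies $\theta\in G_k$. So, $\mu_{\gamma_k}(Z_i)=0$ for $k\ne i$, and the SNAs
$\gamma_1,\gamma_2,\dots$ are pairwise different.
\end{proof}
The last result extends the conclusion to all the parameters without attracting or neutral
periodic orbits. It uses the density of hyperbolicity \cite{gs,lyubich}: the parameters for which
$q_a$ has an attracting periodic orbit are dense in $(0,4]$.
\begin{coro}\label{coro:4dense}
Let $a\in(1,4]$ be such that all the periodic orbits of $q_a$ are repelling. If $\alpha$ is
irrational (resp.\ Diophantine), then the constant $a$ is a $C^0$ (resp.\ $C^\infty$) limit of maps
$g\colon\T\to(0,4)$ for which $F_g$ has infinitely many different SNAs, and hence infinitely many
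physical measures.
\end{coro}
\begin{proof}
By Theorem \ref{th:4main}, it suffices to recall why $a\in\overline\mM$. We take $a_k\uparrow a$
such that $q_{a_k}$ has an attracting periodic orbit, of period $n_k$. Then $n_k\to\infty$, since
otherwise $q_a$ would have a nonrepelling periodic orbit. Each $a_k$ belongs to a renormalization
window of period $n_k$. This is a parameter interval whose right endpoint $t_k$ is in $\mM$, and
two such windows are either nested or disjoint (see \cite[Section II.5]{dmvs} and \cite{lyubich}).
If $t_k\le a$ for infinitely many $k$, then $t_k\to a$ along them. Otherwise, $a$ belongs to a nested
sequence of these windows. Their intersection is an interval of infinitely renormalizable
parameters, which reduces to $\{a\}$ by the density of hyperbolicity. Again, $a$ is a limit of
points $t_k$.
\end{proof}
\begin{notas}
1.~Corollary \ref{coro:3log} applies to the maps of Theorem \ref{th:4main}. So, their infinitely
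many physical measures coexist with the fact that any two attractors with open basin intersect.
\par
2.~The forcings which we construct are constant outside a small arc, and hence they are not
analytic. We do not know whether infinitely many SNAs can coexist if $g$ is analytic, nor whether
$g$ can be taken smooth for every Liouville frequency. No claim is made on the genericity of the
phenomenon.
\end{notas}

\end{document}
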